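\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\cg}{\check{g}}
\newcommand{\cn}{\check{\nabla}}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Frobenius manifolds with positive weights}
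\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generically semisimple Frobenius manifold whose Euler field has positive
weights is a product of orbit spaces of Coxeter groups. Dubrovin conjectured
this, and Hertling deduced it from classification results in singularity
theory. A short proof without any classification is given. A degree
estimate along the orbits of the unit field shows that the inverse of the
period map is a polynomial map.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Frobenius manifolds were defined by Dubrovin \cite{Du1}\cite{Du2}.
Such a manifold $(M,\circ,e,E,g)$ is a complex manifold $M$ with a
commutative and associative multiplication $\circ$ on $TM$, a flat
holomorphic metric $g$ with $g(X\circ Y,Z)=g(X,Y\circ Z)$, a flat unit field
$e$, and an Euler field $E$. One requires that the covariant derivative of
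$\circ$ is symmetric in its three arguments and that
\begin{equation}\label{euler}
\lie_E(\circ)=\circ\ ,\qquad \lie_E(g)=D\cdot g\quad\mbox{for some }D\in\C\ .
\end{equation}
It is {\it massive} if the multiplication is generically semisimple.

Dubrovin constructed such a structure on the complex orbit space of each
irreducible finite Coxeter group. There $E=\sum w_jt_j\partial/\partial t_j$
for suitable flat coordinates $t_j$, with weights $w_j>0$. He conjectured
that every massive Frobenius manifold with an Euler field of this form is a
product of these examples.

Hertling proved the conjecture in \cite{He1}(Theorem 19.3), see also
\cite{He2}(chapter 5). We know of no other proof. He translates the
multiplication into a Lagrange map, shows by induction that the Lagrange
variety is a product of plane curves, and applies a classification theorem
of Givental \cite{Gi}(Theorem 14). That theorem uses the classifications
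of the simple hypersurface and boundary singularities and a difficult
separate analysis which leads to $H_3$ and $H_4$. The Coxeter groups are then
recognized from their discriminants, by results of Brieskorn, Arnold,
Lyashko, and O.P. Shcherbak.

\medskip
Here Hertling's theorem is proved in full (Theorem \ref{main}) by
constructing the group directly. Neither singularity theory nor the list of
Coxeter groups is needed.

Put $h=2/(D-1)$. The intersection form $\cg$ is a second metric, defined
outside of the discriminant. Its flat coordinates $x_1,\dots,x_n$ form the
multivalued period map. The main point is that the $t_j$ are
{\it polynomials} in the $x_i$. The orthogonal maps which fix these
polynomials then form a finite group $W$. The Riemann extension theorems
show that the $t_j$ generate all invariants of $W$, and so $W$ is a
reflection group.

The polynomiality comes from a vanishing theorem (Theorem \ref{vanish}),
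applied to the higher derivatives of $t_j$ with respect to the $x_i$. It is
proved on a single generic orbit of $e$, which is a line. On a branched
covering of the compactified line, the tangent bundle can be modified to a
bundle $\VV$ on which $\cg$ is everywhere nondegenerate. Semisimplicity
forces every isotropic polynomial vector field along the line to be divisible
by $E$. From this one sees that $\VV$ has no subbundle of positive degree
(Lemma \ref{degree}). The $k$-th derivative of $t_j$ is, for large $k$, a
section of $\VV^{\otimes k}$ with a zero at infinity, and therefore it
vanishes.

\medskip
Several ingredients are known. The intersection form, its periods, and their
study along the orbits of $e$ are due to Dubrovin \cite{Du2}, and Lemma
\ref{determine} goes back to K. Saito \cite{Sa} and to him. Formula
\eqref{root} is also used in the proof of \cite{He1}(Theorem 19.4). That the
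semistability of an orthogonal bundle can be tested on isotropic subbundles
is a familiar principle (\cite{Ra}, and \cite{BMW} for parabolic bundles).
Lemma \ref{tensor} on tensor powers is classical; the elementary proof below
follows an idea of Roy and Thunder \cite{RT}. All these are proved here as
far as they are needed. What seems to be new is the vanishing theorem and its
use for the conjecture.

Apart from textbook facts such as the Riemann--Roch theorem, three results
are quoted: the existence of canonical coordinates, the Shephard--Todd
criterion for reflection groups, and Dubrovin's construction, which is
needed to state the theorem.

\medskip
Chapters 1 and 2 are preparations on Frobenius manifolds and on vector
bundles. The vanishing theorem is proved in chapter 3. Chapter 4 constructs
the Coxeter group, and chapter 5 identifies the Frobenius structure.

\section{Intersection form and weights}

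Let $(M,\circ,e,E,g)$ be a connected Frobenius manifold of dimension $n$, and
let $\UU:=E\circ$ be the multiplication by $E$. A function or tensor $T$ has
{\it weight} $w$ if $\lie_E(T)=w\cdot T$. We use two basic facts
(\cite{Du2}(Lectures 1 and 3), \cite{Man}(I.2, I.3)).

First, $[e,E]=e$, $\lie_e(\circ)=0$, and $\lie_e(g)=0$. Together with
\eqref{euler} this gives
\begin{equation}\label{lieU}
\lie_e(\UU)=\id\ ,\qquad \lie_E(\UU)=\UU\ .
\end{equation}
Second, near a point with semisimple multiplication the eigenvalues
$u_1,\dots,u_n$ of $\UU$ are coordinates, the {\it canonical coordinates}.
With $e_i:=\partial/\partial u_i$ one has
\begin{equation}\label{canon}
e_i\circ e_j=\delta_{ij}e_i\ ,\qquad E=\sum u_ie_i\ ,\qquad
g=\sum \eta_i\,du_i^2\ ,
\end{equation}
where the functions $\eta_i$ have no zeros.

The {\it discriminant} $\DD$ is the zero set of $\det\UU$. The
{\it bifurcation diagram} $\BB$ is the set where $\UU$ has a multiple
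eigenvalue. At a point outside of $\BB$ the minimal polynomial of $E$ has $n$
simple roots. So there the powers $E^{\circ i}=\UU^i(e)$, $0\leq i<n$, are a
basis of the tangent space, and the multiplication is semisimple. If $M$ is
massive then $\BB$ is a proper analytic subset, because the $u_i$ are
coordinates.

The {\it intersection form} is the metric
\begin{equation}
\cg(X,Y):=g(\UU^{-1}X,Y)
\end{equation}
on $M-\DD$. It has weight $D-1$. The inverses of $g$ and $\cg$ are written as
maps $g^*,\cg^*:T^*M\to TM$.

\begin{lemma}\label{determine}
a) $g^*=\lie_e(\cg^*)$.

b) Two Frobenius structures on $M$ with the same unit field and the same
intersection form coincide if one of them is massive.
\end{lemma}

{\bf Proof:}
a) Apply $\lie_e$ to $\cg^*=\UU g^*$ and use \eqref{lieU}.

b) By a) they have the same $g$, hence the same $\UU$ and the same
$E=\UU(e)$. Outside of $\BB$ both multiplications are determined by
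$\UU^i(e)\circ\UU^j(e)=\UU^{i+j}(e)$. \hfill$\qed$

\bigskip
From now on we consider a germ $(M,p)$ of a massive Frobenius manifold with
flat coordinates $t_1,\dots,t_n$ which vanish at $p$ and satisfy
\begin{equation}\label{positive}
E=\sum_{j=1}^n w_jt_j\partial_j\ ,\qquad
\partial_j:=\frac{\partial}{\partial t_j}\ ,\qquad w_j>0\ .
\end{equation}
A function germ of weight $w$ is then a polynomial in $t$. It is constant if
$w=0$, and it is zero if $w<0$. The coefficient of $\partial_k$ in
$\partial_i\circ\partial_j$ has weight $1+w_k-w_i-w_j$, and $g$ is constant.
So the Frobenius structure is polynomial, and we take $M=\C^n$ as
representative of the germ. The field $e$ is constant and has weight $-1$.
After a linear change of the coordinates which respects \eqref{positive} we
can suppose $e=\partial_1$ and $w_1=1$.

\begin{lemma}\label{weights}
a) $D-1$ is one of the weights $w_j$, so that $h:=2/(D-1)$ is positive.
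One has $2/h\leq w_j\leq 1$ for all $j$.

b) All $w_j$, and hence $h$, are rational.

c) $\BB$ is a union of orbits of $e$, and $\DD\cap\BB$ has codimension
$\geq2$.
\end{lemma}

{\bf Proof:}
a) If $w_j>1$ then the traces of all positive powers of $\partial_j\circ$ have
negative weight and vanish. Then $\partial_j$ is everywhere nilpotent, which
is impossible at a semisimple point. So $w_j\leq1$. For each $j$ there is an
$i$ with $g(\partial_i,\partial_j)\neq0$, and then $w_i+w_j=D$. This shows
$w_j\geq D-1$, and for $j=1$ it shows $w_i=D-1$.

b) The polynomials $\tr(\UU^m)$, $m=1,\dots,n$, are algebraically
independent, since locally they are the power sums of the coordinates $u_i$.
So $\C(t)$ is a finite extension of the field which they generate. They have
the integer weights $m$. Therefore $t_j\mapsto\exp(2\pi\sqrt{-1}\,w_j)\,t_j$
is an automorphism of this finite extension, and it has finite order.

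c) By \eqref{lieU}, $\UU(t+\lambda e)=\UU(t)+\lambda\id$. So $\BB$ is a union
of orbits of $e$, and each orbit meets $\DD$ in finitely many points.
\hfill$\qed$

\section{Tensor powers of vector bundles}

In this chapter and the next a {\it covering} is a nonconstant holomorphic
map between compact connected Riemann surfaces. The following lemma is a
well known statement on semistable and nef bundles (cf.\
\cite{NS}\cite{Ha}\cite{An}). We include a direct proof, modelled on that of
the absolute Siegel lemma \cite{RT}.

\begin{lemma}\label{tensor}
Let $\VV$ be a holomorphic vector bundle of rank $n$ on a compact connected
Riemann surface $C$. Suppose that for each covering $\pi:C'\to C$ all
subbundles of $\pi^*\VV$ have degree $\leq0$. Then a holomorphic section of
$\VV^{\otimes k}$, $k\geq1$, which has a zero vanishes identically.
\end{lemma}

{\bf Proof:}
For a bundle $\GG$ on a covering $\pi:C'\to C$ put
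$d(\GG):=\deg\GG/\deg\pi$. This number is not changed by pulling back to a
further covering, and we omit pullbacks from the notation. Fix $\varepsilon$
with $0<\varepsilon<1/(4nk)$.

\smallskip
{\bf Claim:} {\it A bundle $\GG$ of rank 2 on $C'$ has on some covering of
$C'$ a line subbundle $\LL$ with $d(\LL)\geq\frac12d(\GG)-\varepsilon$.}

\smallskip
Let $\gamma$ be the genus of $C'$, and let $m>\gamma/\varepsilon$ be even.
The bundle $\sym^m\GG$ has rank $m+1$ and degree $(m+1)\frac m2\deg\GG$.
By Riemann--Roch, any line bundle of degree $\frac m2\deg\GG-\gamma$ has a
nonzero map to it. So $\sym^m\GG$ has a line subbundle $\LL'$ of at least this
degree. A nonzero meromorphic section of $\LL'$ is a binary form over the
function field of $C'$. On some covering it splits into $m$ linear factors.
These span line subbundles $\LL_1,\dots,\LL_m$ of $\GG$. The multiplication
$\LL_1\otimes\dots\otimes\LL_m\to\LL'$ is an isomorphism, because in each
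fiber a product of nonzero linear forms is nonzero. Hence some $\LL_i$
satisfies $d(\LL_i)\geq\frac12d(\GG)-\gamma/m$. This proves the claim.

\smallskip
Now consider all complete flags of subbundles
$0=\FF_0\subset\FF_1\subset\dots\subset\FF_n=\VV$ on all coverings of $C$.
The sums $\sum_i d(\FF_i)$ are $\leq0$. Choose a flag whose sum is within
$\varepsilon$ of the supremum, and put $d_i:=d(\FF_i/\FF_{i-1})$. For
$1\leq i<n$ apply the claim to $\FF_{i+1}/\FF_{i-1}$. If $\FF_i$ is replaced
by the preimage of $\LL$, the sum grows by at least
$\frac12(d_{i+1}-d_i)-\varepsilon$. Therefore $d_{i+1}\leq d_i+4\varepsilon$.
As $d_1\leq0$, we obtain $d_i\leq4n\varepsilon<1/k$ for all $i$.

The flag induces a filtration of $\VV^{\otimes k}$ whose quotients are line
bundles with $d<1$. A nonzero section of $\VV^{\otimes k}$ with a zero at
$c\in C$ would give a nonzero section of one of these quotients which
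vanishes on the divisor $\pi^*(c)$. That quotient would have $d\geq1$, a
contradiction. \hfill$\qed$

\section{A vanishing theorem}

We return to the Frobenius manifold $M=\C^n$ with \eqref{positive}. Near a
point of $M-\BB$ the equations $u_i=y_i^2$, $i=1,\dots,n$, define an open map
from an open subset of $\C^n$ with coordinates $y_i$ onto a neighborhood of
the point. We call it a {\it root chart}. It is branched only over $\DD$.
By \eqref{canon},
\begin{equation}\label{root}
\cg=\sum\frac{\eta_i}{u_i}\,du_i^2=4\sum\eta_i\,dy_i^2\ ,\qquad
\frac{\partial}{\partial y_i}=2y_ie_i\ .
\end{equation}
So in a root chart $\cg$ is everywhere holomorphic and nondegenerate.

\begin{definition}
A holomorphic section of $(T^*M)^{\otimes k}$ on $M-\DD$, $k\geq1$, is a
{\it regular $k$-tensor} if its pullback to each root chart extends
holomorphically over the preimage of $\DD$.
\end{definition}

For example, $\cg$ is a regular 2-tensor of weight $2/h$.

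\begin{theorem}\label{vanish}
A regular $k$-tensor of rational weight $w<k/h$ is zero.
\end{theorem}

The proof follows after two lemmas. Fix a point $a\in M-\BB$ and consider its
orbit $\{a+\lambda e\ |\ \lambda\in\C\}\subset M-\BB$. All tangent spaces are
identified with $\C^n$ by the basis $\partial_1,\dots,\partial_n$. Along the
orbit $\circ$ and $g$ are constant. So there the $e_i$ are constant vectors,
the $\eta_i$ are nonzero constants, and the $u_i=\lambda+u_i(a)$ are linear
polynomials with distinct zeros.

Let $N$ be a common denominator of $w$, $1/h$, and all $w_j$. Let
$\lambda:C\to\P^1$ be any Galois covering whose function field $K$ contains
$\sqrt{u_1},\dots,\sqrt{u_n}$ and $\lambda^{1/N}$. We define a vector bundle
$\VV$ on $C$, with $K^n$ as space of meromorphic sections, by two frames:
\begin{align}
X_i&:=\sqrt{u_i}\cdot e_i &&\mbox{over }\lambda\neq\infty\ ,\\
Y_j&:=\lambda^{w_j-1/h}\cdot\partial_j &&\mbox{near }\lambda=\infty\ .
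\end{align}
For large finite $\lambda$ both are bases of $\C^n$, so this is well defined.

\begin{lemma}\label{extend}
a) The metric $\cg$ is holomorphic and nondegenerate on $\VV$. In particular,
$\VV\cong\VV^*$ and $\deg\VV=0$.

b) A regular $k$-tensor $T$ of weight $w<k/h$ induces a holomorphic section
of $(\VV^*)^{\otimes k}$ which vanishes over $\lambda=\infty$.
\end{lemma}

{\bf Proof:}
Over $\lambda\neq\infty$ the map $a+\lambda e$ lifts locally to a root chart,
by $y_i=\sqrt{u_i}$, and $X_i$ becomes $\frac12\partial/\partial y_i$. Hence
$T(X_{i_1},\dots,X_{i_k})$ is holomorphic, and
$\cg(X_i,X_j)=\delta_{ij}\eta_i$.

Near $\lambda=\infty$ the flow of $E$ for the time $-\log\lambda$ moves
$a+\lambda e$ to
$$b:=(1+\lambda^{-1}a_1,\ \lambda^{-w_2}a_2,\ \dots,\ \lambda^{-w_n}a_n)\ .$$
As the weights are positive, $b$ is holomorphic on $C$ near $\lambda=\infty$,
with value $(1,0,\dots,0)$ there. At this point $E=e$ and $\UU=\id$, so it is
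not in $\DD$. The function $T(\partial_{j_1},\dots,\partial_{j_k})$ has weight
$w-w_{j_1}-\dots-w_{j_k}$. Therefore
\begin{equation}
T(Y_{j_1},\dots,Y_{j_k})
=\lambda^{w-k/h}\cdot T(\partial_{j_1},\dots,\partial_{j_k})(b)\ ,
\end{equation}
and in the same way $\cg(Y_i,Y_j)=\cg(\partial_i,\partial_j)(b)$.
Both statements follow. \hfill$\qed$

\begin{lemma}\label{degree}
All subbundles of $\VV$ have degree $\leq0$.
\end{lemma}

{\bf Proof:}
Subbundles of $\VV$ correspond to subspaces of $K^n$, and we form their
intersections and sums in this sense. Their degrees are bounded above and
satisfy
$$\deg(\FF\cap\GG)+\deg(\FF+\GG)\geq\deg\FF+\deg\GG\ .$$
So the set of subbundles of maximal degree (all ranks $\geq0$ being allowed)
is closed under intersection. It has a smallest element $\FF$, and
$\deg\FF\geq0$. We have to show $\FF=0$. Suppose that $\FF$ has rank
$r\geq1$.

By Lemma \ref{extend} a), $\VV/\FF^\perp\cong\FF^*$ and
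$\deg\FF^\perp=\deg\FF$. Hence $\FF\subset\FF^\perp$, that is, $\FF$ is
isotropic for $\cg$.

The Galois group of $K$ over $\C(\lambda)$ multiplies the $X_i$ and $Y_j$ by
roots of unity. So it acts on $\VV$ and preserves $\FF$. Then $\FF$ is spanned
by vectors in $\C(\lambda)^n$, for example by its basis in reduced echelon
form. The polynomial vectors in $\FF$ form a saturated submodule of
$\C[\lambda]^n$, hence a direct summand, of rank $r$. Let $v_1,\dots,v_r$ be a
basis of it. The polynomial
$$\omega:=v_1\wedge\dots\wedge v_r$$
with values in $\bigwedge^r\C^n$ has no zero in $\C$. The $X_i$ are
holomorphic $\C^n$-valued functions over $\lambda\neq\infty$. Therefore
$\omega$, considered as a meromorphic section of
$\det\FF\subset\bigwedge^r\VV$, has no zero over $\lambda\neq\infty$ either.

Now let $v=\sum f_ie_i$ with $f_i\in\C[\lambda]$ be one of the vectors $v_s$.
It is isotropic, so
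\begin{equation}
\sum_{i=1}^n\frac{\eta_if_i^2}{u_i}=0\ .
\end{equation}
As the $u_i$ have distinct zeros, $u_i$ divides $f_i$ for each $i$. Thus
$v_s=\UU v_s'$ for a polynomial vector $v_s'$. Since
$\UU=\lambda\id+\UU(a)$, the polynomial
$\omega=(\bigwedge^r\UU)(v_1'\wedge\dots\wedge v_r')$ has degree $\geq r$ in
$\lambda$. On the other hand, $w_j-1/h<1$ by Lemma \ref{weights} a), so
$$Y_{j_1}\wedge\dots\wedge Y_{j_r}
=\lambda^{\mu}\cdot\partial_{j_1}\wedge\dots\wedge\partial_{j_r}
\qquad\mbox{with }\mu<r\ .$$
Hence $\omega$ has a pole, as a section of $\det\FF$, at each point over
$\lambda=\infty$. It has poles and no zeros, so $\deg\FF<0$. This is a
contradiction. \hfill$\qed$

\bigskip
{\bf Proof of Theorem \ref{vanish}:}
Each covering of $C$ is dominated by one which is Galois over $\P^1$. There
the pullback of $\VV$ is defined by the same frames, and Lemma \ref{degree}
applies to it. So $\VV$ satisfies the hypothesis of Lemma \ref{tensor}. By
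that lemma and Lemma \ref{extend}, the tensor vanishes at all points of the
orbit of $a$ outside of $\DD$. The point $a$ was arbitrary in the dense set
$M-\BB$. \hfill$\qed$

\section{The inverse of the period map}

Local coordinates $x=(x_1,\dots,x_n)$ on $M-\DD$, with values in $V:=\C^n$,
will be called {\it periods} if
\begin{equation}\label{periods}
\cg=\sum dx_i^2\ ,\qquad E=\frac1h\sum x_i\frac{\partial}{\partial x_i}\ .
\end{equation}
Part a) of the next result is known \cite{Du2}, but it also follows at once
from the vanishing theorem.

\begin{proposition}\label{poly}
a) Periods exist near each point of $M-\DD$. They are unique up to
$O(n,\C)$, and so they can be continued along all paths in $M-\DD$.

b) For each germ $x$ of periods there is a polynomial map $\psi:V\to M$ with
$\psi(x(t))=t$. Its component $\psi_j$ is homogeneous of degree $hw_j$.
\end{proposition}

{\bf Proof:}
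Let $\cn$ be the Levi-Civita connection of $\cg$. By \eqref{root} it is
holomorphic in the root charts. The flow of $E$ multiplies $\cg$ by constants
and hence preserves $\cn$.

a) The curvature tensor of $\cg$, with all indices lowered, is a regular
4-tensor of weight $2/h<4/h$. By Theorem \ref{vanish}, $\cg$ is flat. The
1-form $\cg(E,\cdot)=g(e,\cdot)$ is closed. So $\cg(\cn_XE,Y)$ is symmetric in
$X$ and $Y$ and equals $\frac12\lie_E(\cg)(X,Y)=\frac1h\cg(X,Y)$. Therefore any
orthonormal flat coordinates satisfy \eqref{periods} after a unique
translation.

b) The iterated covariant derivative $\cn^kt_j$ is a regular $k$-tensor of
weight $w_j$. By Theorem \ref{vanish} it is zero for $k>hw_j$. Its components
in the coordinates $x$ are the $k$-th partial derivatives of $t_j$. So $t_j$
is a polynomial $\psi_j$ in $x$. The homogeneity follows from
$E(t_j)=w_jt_j$ and \eqref{periods}. \hfill$\qed$

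\bigskip
A {\it Coxeter group} is here a finite subgroup of $O(n,\R)$ which is
generated by reflections. It acts on $V=\C^n$. We need the following criterion
of Shephard and Todd \cite{ST}; for a proof without classification see
\cite{Bo}(V.5.5).

\smallskip
{\it If the ring of invariants of a finite subgroup of $GL(n,\C)$ is
generated by $n$ algebraically independent homogeneous polynomials, then the
group is generated by elements which fix a hyperplane pointwise.}

\begin{theorem}\label{quotient}
There are a Coxeter group $W$ without nonzero fixed vectors and an
isomorphism $V/W\cong M$ under which $\cg$ is induced by $\sum dx_i^2$ and $E$
by $\frac1h\sum x_i\partial/\partial x_i$. The degrees of the basic invariants
of $W$ are $hw_1,\dots,hw_n$.
\end{theorem}

{\bf Proof:}
Fix $x$ and $\psi$ as in Proposition \ref{poly} b), and define
$$W:=\{A\in O(n,\C)\ |\ \psi(Av)=\psi(v)\mbox{ for all }v\in V\}\ .$$
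The image of $\psi$ contains an open set, so the $\psi_j$ are algebraically
independent. The group $W$ acts faithfully on the finite field extension
$\C(V)\supset\C(\psi_1,\dots,\psi_n)$. Hence it is finite. We claim that
\begin{equation}\label{invariants}
\C[V]^W=\C[\psi_1,\dots,\psi_n]\ .
\end{equation}

The identity $\psi(x(t))=t$ is preserved under analytic continuation of $x$.
If $x'$ and $Ax'$ are two branches at the same point, then
$\psi(Av)=\psi(v)$ on an open set, so $A\in W$. Therefore a homogeneous
$f\in\C[V]^W$ yields a single valued holomorphic function $F:=f(x)$ on
$M-\DD$.

Consider a small ball in a root chart, centered over a point of $\DD-\BB$.
On it $\cg$ is holomorphic, nondegenerate, and flat. So the pullback of a
branch of $x$ extends holomorphically to the whole ball, and the same holds
for $F$. Thus $F$ is bounded near each point of $\DD-\BB$. By the Riemann
extension theorems and Lemma \ref{weights} c), $F$ extends holomorphically to
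$M$. It has weight $(\deg f)/h$, so it is a polynomial in $t$. The equation
$f=F(\psi)$ holds on an open subset of $V$ and hence everywhere. This proves
\eqref{invariants}.

A finite subgroup of $O(n,\C)$ is conjugate in $O(n,\C)$ to a subgroup of the
maximal compact subgroup $O(n,\R)$. So $W\subset O(n,\R)$ for a suitable
choice of $x$. By \eqref{invariants} and the criterion above, $W$ is a Coxeter
group, and $\psi$ induces an isomorphism $V/W\cong M$. By Lemma \ref{weights}
a) all degrees $hw_j$ are $\geq2$. So $W$ has no linear invariant and no
nonzero fixed vector. The statements on $\cg$ and $E$ are identities between
rational tensors, and by \eqref{periods} they hold on an open set.
\hfill$\qed$

\section{Dubrovin's conjecture}

Let $W$ be an irreducible Coxeter group, acting on $V=\C^n$, and let
$P_1,\dots,P_n$ be homogeneous generators of $\C[V]^W$. They are coordinates
on $V/W$. Exactly one of them, say $P_1$, has the highest degree, and this
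degree is the Coxeter number $h(W)$ (\cite{Bo}(V.6.2)). The
{\it Frobenius manifolds of $W$} are those in the following theorem
(\cite{Du1}(Theorem 1), \cite{Du2}(Lecture 4)).

\begin{theorem}\label{dubrovin} {\rm (Dubrovin)}
For each $c\in\C^*$ the orbit space $V/W$ carries a massive Frobenius
structure with unit field $c\cdot\partial/\partial P_1$ whose intersection
form is induced by $\sum dx_i^2$. Its Euler field is induced by
$\frac1{h(W)}\sum x_i\partial/\partial x_i$, and $D=1+2/h(W)$.
\end{theorem}

A product of Frobenius manifolds with the same number $D$ is a Frobenius
manifold, with the direct sums of the multiplications and metrics and the sums
of the unit fields and Euler fields. We can now prove
\cite{He1}(Theorem 19.3).

\begin{theorem}\label{main}
Let $((M,p),\circ,e,E,g)$ be a germ of a massive Frobenius manifold, with
$\lie_E(\circ)=\circ$ and $\lie_E(g)=D\cdot g$. Suppose that
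$E=\sum w_jt_j\partial/\partial t_j$ for flat coordinates $t_j$ with
$t_j(p)=0$ and numbers $w_j>0$.

Then $(M,p)$ is in a unique way a product of germs at 0 of Frobenius manifolds
of irreducible Coxeter groups. Each of these groups has the Coxeter number
$h=2/(D-1)$.
\end{theorem}

{\bf Proof:}
{\it Existence.} The group $W$ of Theorem \ref{quotient} is a product of
irreducible Coxeter groups $W_1,\dots,W_l$, which act on the summands of an
orthogonal decomposition $V=\bigoplus V_k$. So $M=\prod M_k$ with
$M_k=V_k/W_k$, and $\cg^*=\bigoplus\cg_k^*$, where $\cg_k$ is induced by the
standard metric on $V_k$.

Choose homogeneous generators $P^{(k)}_i$ of $\C[V_k]^{W_k}$, with $P_1^{(k)}$
of degree $h(W_k)$. Together they are basic invariants of $W$, so their degrees
are the numbers $hw_j\leq h$. The function $e(P_i^{(k)})$ has weight
$\frac1h\deg P_i^{(k)}-1\leq0$. It is constant, and it is zero unless
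$\deg P_i^{(k)}=h$. Therefore
$$e=\sum_{k=1}^l e^{(k)}\ ,\qquad
e^{(k)}=c_k\frac{\partial}{\partial P_1^{(k)}}\ ,\qquad c_k\in\C\ ,$$
and $c_k=0$ unless $h(W_k)=h$. By Lemma \ref{determine} a),
$$g^*=\bigoplus_{k=1}^l\lie_{e^{(k)}}(\cg_k^*)\ .$$
This is nondegenerate. Hence $c_k\neq0$ and $h(W_k)=h$ for all $k$.

Equip $M_k$ with the Frobenius structure of Theorem \ref{dubrovin} for
$c=c_k$. The product is a Frobenius structure on $M$ with unit field $e$ and
intersection form $\cg$. By Lemma \ref{determine} b) it is the given one.

\smallskip
{\it Uniqueness.} Consider any decomposition $(M,p)=\prod(M_k,0)$ as in the
theorem, with unit fields $e^{(k)}$. The algebra $T_0M_k$ is graded, where
$\partial/\partial P_i^{(k)}$ has the degree $1-\deg P_i^{(k)}/h(W_k)\geq0$.
Only the multiples of the unit have degree 0, so it is a local algebra.
Thus the vectors $e^{(k)}(p)$ are the primitive idempotents of $T_pM$, and
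they are unique up to order.

A germ of an idempotent vector field is determined by its value at $p$.
Indeed, the difference $Z$ of two idempotent fields satisfies
$Z\circ(e-Z\circ Z)=0$, and the second factor is invertible near $p$ if
$Z(p)=0$. So the fields $e^{(k)}$ are unique. Then so are the subbundles
$e^{(k)}\circ TM$ tangent to the factors, and these determine the
decomposition. \hfill$\qed$

\end{document}
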